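\documentclass[a4paper]{amsart}

\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{The size of $p$-adic Whittaker functions via differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\begin{document}

\begin{abstract}
We give a short proof of E. Assing's upper bounds for Whittaker new vectors in supercuspidal and principal series representations of $GL_2(\Q_p)$, $p$ odd. The constants are preserved for principal series and improved for supercuspidals. The stationary phase analysis is replaced by one differencing step and a quadratic inequality.
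\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The normalised Bessel function $e^{\pi t/2}\sqrt{y}K_{it}(y)$ has a peak of height about $t^{1/6}$ near $y=t$, where two critical points of an oscillatory integral collide. Its $p$-adic counterpart is the Whittaker new vector $W_{\pi}$ of a ramified representation $\pi$ of $GL_2(\Q_p)$. Peaks of $W_{\pi}$ produce large values of modular forms, and this led Templier \cite{Te} and Saha \cite{Sa} to ask how high they can be.

The answer was found by Assing \cite{As}, see also \cite{AsT}. He computes the finite Fourier coefficients of $W_{\pi}$, assembles them into two dimensional oscillatory integrals, and treats these by the $p$-adic method of stationary phase. The last step is a long case study. Critical sets are parametrised, Gau\ss\ sums are evaluated, and in the degenerate cases the remaining sum is expanded again and estimated with results of Cochrane and Zheng such as \cite{CZ}. Building on this work, Fischer \cite{Fi} has recently obtained uniform formulas for trivial central character, by a close study of the $p$-adic Airy function.

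In this paper we show that the upper bounds can be reached without evaluating anything. We do not recover the explicit formulas and lower bounds which the longer route also provides.

\subsection{The main result}

We write $n$ for the log-conductor of $\pi$ and normalise $W_{\pi}(1)=1$. The remaining notation is explained in Section~\ref{se:notation}.

\begin{theorem}\label{th:sc}
Let $p$ be odd and let $\pi$ be a unitary supercuspidal representation of $GL_2(\Q_p)$. Then
\[
	\sup_{g}\abs{W_{\pi}(g)}\leq 2p^{\frac13+\frac{n}{12}}.
\]
If $n$ is odd, the supremum equals $1$.
\end{theorem}

This implies \cite[Theorem~1.1]{As}, where the two bounds are $2p^{\frac12+\frac n{12}}$ and $2\sqrt p$.

\begin{theorem}\label{th:ps}
Let $p$ be odd and let $\pi=\chi_1\boxplus\chi_2$, for unitary characters of $\Q_p^{\times}$ labelled so that $a(\chi_1)\geq a(\chi_2)$. Then
\[
	\sup_{g}\abs{W_{\pi}(g)}\leq 2p^{\frac12\lfloor\frac n2\rfloor-\frac{a(\chi_2)}{3}}.
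\]
If $a(\omega_{\pi})<\frac n2$ and $p\equiv 3 \bmod 4$, the supremum is at most $2$.
\end{theorem}

This is \cite[Theorem~1.2]{As}, where the labelling of the characters is implicit.

The idea is as follows. A character of conductor $p^a$ has a linear phase on discs of radius $p^{-a/2}$, which is the scale used by stationary phase. We work instead on discs of radius $p^{-a/3}$, where the phase is quadratic. On such a disc the squared modulus of the integral is exactly the volume of the disc times the volume of the part on which the derivative of the phase is small (Lemma~\ref{lm:diff}). This holds in any dimension and regardless of degeneracy. For our integrals a small derivative means that a quadratic polynomial is small, so that only the neighbourhoods of its two roots matter. Ramified and unramified supercuspidals are covered by the same argument. For principal series we use the Jacquet integral, which is one dimensional from the start. The only estimate for exponential sums that we quote is Weil's bound over $\mathbb{F}_p$, and it enters only in Theorem~\ref{th:ps} when $a(\chi_2)\equiv 1\bmod 3$.

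The individual tools are not new, although we prove all the lemmas below. Lemma~\ref{lm:reduction} is essentially due to Saha \cite{Sa}. Lemma~\ref{lm:sc_int} is a form of \cite[Lemma~3.1]{As}, where the formula is attributed to unpublished work of Templier. The Jacquet integral of the new vector has been used, for example, in \cite{Te,Hu}. Lemma~\ref{lm:char} is a standard truncation of Postnikov's formula. Lemma~\ref{lm:diff} is Weyl differencing, as in the classical computation of the modulus of a quadratic Gau\ss\ sum. For $p$-adic differencing and van der Corput estimates in general see \cite{Mi,Ro,Wr}. Our contribution is the observation that this one step, taken at the right scale, does the work of the case study.

\subsection{Notation and prerequisites}\label{se:notation}

Let $F=\Q_p$ with $p$ odd, let $\OO=\Z_p$, and let $\psi$ be an additive character of $F$ with kernel $\OO$. The absolute value with $\abs{p}=p^{-1}$ is extended to an algebraic closure $\overline F$. Multiplicative characters are unitary, and $a(\cdot)$ is their log-conductor.

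The letter $E$ stands for $F$ or a quadratic field extension of $F$, with integers $\mathfrak O$, maximal ideal $\PP=\Omega\mathfrak O$, trace $\Tr$ and norm $\Nr$. Put $\delta=1$ if $E/F$ is ramified and $\delta=0$ otherwise. The measure $dz$ is self dual for $\psi_E=\psi\circ\Tr$, so it gives $\mathfrak O$ the mass $p^{-\delta/2}$. We put $d^{\times}z=\abs{z}^{-[E:F]}dz$, and $\vol$ always refers to $d^{\times}z$. Let
\[
	B(\rho)=\{h\in E\colon \abs h\leq\rho\},\qquad\text{and}\qquad U(\rho)=1+B(\rho)\quad\text{for }\rho<1.
\]
For $\rho\in\abs{E^{\times}}$ the annihilator of $B(\rho)$ under $\psi_E$ is $B(p^{\delta/2}/\rho)$, and the $dz$-measures of these two discs have product $1$. We often use that, for $\alpha\in\overline F^{\times}$ and $\rho<1$, the set $\{z\in E\colon\abs{1-z/\alpha}\leq\rho\}$ is empty or a coset of $U(\rho)$. For a ramified character $\xi$ of $E^{\times}$ the number
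\begin{equation}\label{eq:eps}
	\epsilon(\tfrac12,\xi)=\sum_{R\in\abs{E^{\times}}}R^{[E:F]/2}\int_{\abs z=R}\xi^{-1}(z)\psi_E(z)\,d^{\times}z
\end{equation}
has modulus $1$, and only one term of the sum is non-zero.

In $GL_2(F)$ we use the matrices
\[
	a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad g_{y,x}=a(y)wn(x)=\begin{pmatrix}0&y\\-1&-x\end{pmatrix}.
\]
Let $Z$ be the centre, $N=\{n(x)\}$, and let $K_1(n)\subset GL_2(\OO)$ consist of the matrices whose first column is congruent to ${}^t(1,0)$ modulo $p^n$. Throughout, $\pi$ is as in one of the two theorems, with central character $\omega_{\pi}$ and contragredient $\tilde\pi\cong\omega_{\pi}^{-1}\pi$. We need the following standard facts, for which see \cite{JL,Go,Sc}.

\begin{enumerate}
\item \textbf{New vectors.} The right $K_1(n)$-invariant functions in the $\psi$-Whittaker model $\mathcal W(\pi)$ are the multiples of $W_{\pi}$. We have
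\begin{equation}\label{eq:diag}
	W_{\pi}(a(y))=\begin{cases}\omega_{\pi}(y)\mathbf 1_{\OO^{\times}}(y)&\text{if $\pi$ is supercuspidal or $a(\chi_2)>0$,}\\ \chi_1(y)\abs y^{1/2}\mathbf 1_{\OO}(y)&\text{if $a(\chi_1)>a(\chi_2)=0$.}\end{cases}
\end{equation}
If $n=0$, then $W_{\pi}(a(p^t))=p^{-t/2}\sum_{0\leq i\leq t}\chi_1(p)^i\chi_2(p)^{t-i}$. The norm on $\mathcal W(\pi)$ given by $\Vert W\Vert^2=\int_{F^{\times}}\abs{W(a(y))}^2d^{\times}y$ is $GL_2(F)$-invariant.

\item \textbf{Supercuspidal representations.} As $p$ is odd, such a $\pi$ is attached to a quadratic extension $E$ and a character $\xi$ of $E^{\times}$ which does not factor through the norm. We have $n=2a(\xi)$ if $\delta=0$ and $n=a(\xi)+1$ if $\delta=1$. For $W\in\mathcal W(\pi)$ the function $W(a(\cdot))$ has compact support in $F^{\times}$. For every character $\mu$ of $F^{\times}$ the local functional equation reads
\begin{equation}\label{eq:fe}
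	\int_{F^{\times}}W(a(y)w)\mu^{-1}(y)\,d^{\times}y=\gamma\,\epsilon\big(\tfrac12,\xi^{-1}(\mu\circ\Nr)\big)\int_{F^{\times}}W(a(u))(\mu\omega_{\pi}^{-1})(u)\,d^{\times}u,
\end{equation}
where $\gamma\in S^1$ depends only on $E$ and $\psi$.

\item \textbf{Principal series.} The representation $\chi_1\boxplus\chi_2$ acts on the smooth functions $f$ with $f\left(\left(\begin{smallmatrix}s&*\\0&t\end{smallmatrix}\right)g\right)=\chi_1(s)\chi_2(t)\abs{s/t}^{1/2}f(g)$. It is mapped equivariantly onto $\mathcal W(\pi)$ by the Jacquet integral
\[
	W_f(g)=\lim_{j\to\infty}\int_{\abs u\leq p^j}f(wn(-u)g)\psi(u)\,du.
\]
\end{enumerate}

Finally, we state the case of Weil's bound \cite{We} that we use. Let $\eta_1,\dots,\eta_m$ be non-trivial characters of $\mathbb F_p^{\times}$, extended by zero, let $t_1,\dots,t_m\in\mathbb F_p$ be distinct, and let $A\in\mathbb F_p[t]$ have degree $l<p$, where constants have degree $0$. If $1\leq m+l\leq 3$, then
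\begin{equation}\label{eq:weil}
	\Big\vert\sum_{t\in\mathbb F_p}\psi(A(t)/p)\prod_{i=1}^m\eta_i(t-t_i)\Big\vert\leq 2\sqrt p.
\end{equation}

\section{The shape of Whittaker new vectors on $g_{y,x}$}

In this section we reduce to a family of matrices on which $W_{\pi}$ is a single integral. From now on $M=p^{\lfloor n/2\rfloor}$.

\begin{lemma}\label{lm:reduction}
Let $n\geq1$. Every value of $\abs{W_{\pi}}$ is taken by $\abs{W_{\pi}}$ or $\abs{W_{\tilde\pi}}$ at some $g_{y,x}$ with $0<\abs x\leq M$. Moreover, $\abs{W_{\pi}(g)}^2\leq\frac32M$ for all $g$.
\end{lemma}
\begin{proof}
Let $\eta=\left(\begin{smallmatrix}0&1\\p^n&0\end{smallmatrix}\right)$. Conjugation by $\eta$ exchanges the diagonal entries of a matrix in $K_1(n)$ and preserves the conditions on the other two. Hence $g\mapsto\omega_{\pi}(\det g)W_{\tilde\pi}(g\eta)$ is a $K_1(n)$-invariant element of $\mathcal W(\pi)$. By \eqref{eq:diag} it has the same norm as $W_{\pi}$, so $\abs{W_{\pi}(g)}=\abs{W_{\tilde\pi}(g\eta)}$. Since $W_{\pi}$ is locally constant, we may assume that the bottom row $(c,d)$ of $g$ satisfies $cd\neq0$. Then $g\in ZNg_{y,x}$ with $x=d/c$, and $g\eta\in ZNg_{y',x'}$ with $x'=p^{-n}/x$. One of $\abs x$, $\abs{x'}$ is at most $M$.

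For the second claim let $\abs x\leq M$ and note that $a(u)g_{y,x}=g_{y,x}\left(\begin{smallmatrix}1&x(1-u)\\0&u\end{smallmatrix}\right)$. Thus $W_{\pi}(a(u)g_{y,x})$ is constant on the units $u$ with $\abs{u-1}\leq 1/M$. These have volume at least $\frac{2}{3M}$, while $\Vert W_{\pi}\Vert\leq1$ by \eqref{eq:diag}. The same applies to $\tilde\pi$.
\end{proof}

The hypotheses and the bounds in both theorems are unchanged under $\pi\mapsto\tilde\pi$. So for $n\geq 1$ it suffices to estimate $W_{\pi}(g_{y,x})$, and \emph{we always assume $0<\abs x\leq M$}.

\subsection{Dihedral supercuspidals}

\begin{lemma}\label{lm:sc_int}
Let $\pi$ be attached to $(E,\xi)$ and put $R=\abs y^{1/2}$. Then
\[
	W_{\pi}(g_{y,x})=\gamma R\int_{z\in E,\ \abs z=R}\xi(z)\psi\Big(\Tr(z)+\frac xy\Nr(z)\Big)\,d^{\times}z.
\]
\end{lemma}
\begin{proof}
Integrate the right hand side against $\mu^{-1}(y)d^{\times}y$ over the circle $\abs y=R^2$. The substitution $y=\Nr(z)/u$ gives
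\[
	\gamma R\int_{\abs z=R}\xi(z)\mu^{-1}(\Nr z)\psi_E(z)\,d^{\times}z\cdot\int_{\OO^{\times}}\psi(xu)\mu(u)\,d^{\times}u.
\]
The character $\xi^{-1}(\mu\circ\Nr)$ does not factor through the norm, so it is ramified. By \eqref{eq:eps} and \eqref{eq:diag}, the sum of these expressions over $R$ is the right hand side of \eqref{eq:fe} for $W=W_{\pi}(\,\cdot\,n(x))$. It therefore equals $\int_{F^{\times}} W_{\pi}(g_{y,x})\mu^{-1}(y)d^{\times}y$. Varying $\mu$ by unramified characters separates the circles, and Fourier inversion on each circle gives the claim.
\end{proof}

\subsection{Irreducible principal series}

We abbreviate $a_i=a(\chi_i)$ and $Q_i=p^{a_i}$.

\begin{lemma}\label{lm:ps_int}
Let $\pi=\chi_1\boxplus\chi_2$ with $a_1\geq a_2\geq1$. Put $\lambda=y/x$, $\kappa=\abs x/Q_1$ and $R=\kappa\abs{\lambda}$. Then
\[
	\abs{W_{\pi}(g_{y,x})}=R^{1/2}\,\Big\vert\int_{\abs u=\kappa\abs{u+\lambda}}\chi_2(u)\chi_1^{-1}(u+\lambda)\psi(u)\,d^{\times}u\Big\vert,
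\]
where the integral is the limit of its truncations to $\abs u\leq p^j$.
\end{lemma}
\begin{proof}
For $g$ with bottom row $(c,d)$ put
\[
	f(g)=\chi_1(\det(g)/d)\,\chi_2(c)\abs{\frac{\det g}{cd}}^{1/2}\quad\text{if }\abs d=Q_1\abs c,
\]
and $f(g)=0$ otherwise. This function lies in the induced model. The group $K_1(n)$ is generated by its upper unipotent, lower unipotent and diagonal elements, and all of them preserve the support of $f$. On this support the first multiply $d$ by an element of $1+p^{a_1}\OO$, the second multiply $c$ by an element of $1+p^{a_2}\OO$, and $\operatorname{diag}(s,t)$ multiplies $f$ by $\omega_{\pi}(s)=1$. Thus $W_f$ is a multiple of $W_{\pi}$. The bottom row of $wn(-u)$ is $(-1,u)$, so $W_f(1)=\chi_2(-1)\epsilon(\frac12,\chi_1)$ has modulus $1$. It remains to insert $wn(-u)g_{y,x}$, which has determinant $y$ and bottom row $-(u,x(u+\lambda))$.
\end{proof}

\section{Estimation of oscillatory integrals}

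The next two lemmas apply to $E=F$ as well as to quadratic extensions.

\begin{lemma}\label{lm:char}
Let $\xi$ be a character of $E^{\times}$ with $a=a(\xi)\geq1$. There is $b\in E$ with $\abs b=p^{\delta/2}\abs{\Omega}^{-a}$ such that
\[
	\xi(1+h)=\psi_E\big(b(h-h^2/2)\big),\quad\text{and hence}\quad\xi\Big(\frac{1+h}{1-h}\Big)=\psi_E(2bh),\qquad\text{whenever }h^3\in\PP^a.
\]
If $E=F$ and $p>3$, we can and will choose $b$ so that also $\xi(1+h)=\psi(b\log(1+h))$ for $h\in p\OO$.
\end{lemma}
\begin{proof}
Let $k=\lceil a/3\rceil$. The map $1+h\mapsto h-h^2/2$ induces a homomorphism $(1+\PP^k)/(1+\PP^a)\to\PP^k/\PP^a$. It is an isomorphism respecting the filtrations, since $\abs{h-h^2/2}=\abs h$. Duality provides $b$. If $a>1$, then $k<a$ and the conductor determines $\abs b$. If $a=1$, any $b$ of the stated size will do. For the last assertion use the isomorphism $\log\colon1+p\OO\to p\OO$ instead, and note that $\log(1+h)\in h-h^2/2+h^3\OO$ for $p>3$.
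\end{proof}

\begin{lemma}\label{lm:diff}
Let $r\in\abs{E^{\times}}$ with $r<1$, and put $T=p^{\delta/2}/r$. Let $D\subset E^{\times}$ be a finite union of cosets of $U(r)$. Suppose that $\Phi\colon D\to S^1$ and $P\colon D\to E$ are continuous and satisfy
\begin{equation}\label{eq:diff}
	\frac{\Phi(z+zh)}{\Phi(z-zh)}=\psi_E(2hP(z))\quad\text{for }z\in D,\ h\in B(r).
\end{equation}
Put $S=\{z\in D\colon\abs{P(z)}\leq T\}$ and $S^+=S\cdot U(r)$. Then
\[
	\int_D\Phi\,d^{\times}z=\int_{S^+}\Phi\,d^{\times}z\qquad\text{and}\qquad\Big\vert\int_D\Phi\,d^{\times}z\Big\vert^2\leq\vol(S)\vol(S^+).
\]
\end{lemma}
\begin{proof}
A coset $C=z_0U(r)$ is also a coset of the additive group $z_0B(r)$. Since $2$ is a unit, $(z,z')\mapsto(z+z',z-z')$ is a bijection $C\times z_0B(r)\to C\times C$ preserving the additive measure. Writing $z'=zh$ we obtain
\[
	\Big\vert\int_C\Phi\,d^{\times}z\Big\vert^2=\int_C\int_{B(r)}\psi_E(2hP(z))\,dh\,d^{\times}z=\vol(C)\vol(C\cap S).
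\]
Thus only the cosets meeting $S$ contribute. Now sum over these and apply Cauchy--Schwarz.
\end{proof}

We will take $r=\abs{\Omega}^k$ with $k=\lceil a/3\rceil$, for a character as in Lemma~\ref{lm:char}. If $a\geq2$, then $k\leq a-k\leq2k$. Since $T/\abs b=\abs{\Omega}^{a-k}$, this means
\begin{equation}\label{eq:scales}
	r^2\leq T/\abs b\leq r\qquad(a\geq2).
\end{equation}

\section{The size of Whittaker new vectors}

It remains to locate the set $S$ for our two integrals.

\subsection{Dihedral supercuspidals}

\begin{lemma}\label{lm:sc}
Let $\pi$ be supercuspidal with $n\geq3$. Then $\abs{W_{\pi}(g_{y,x})}\leq2p^{\frac13+\frac n{12}}$. If $\abs x<p^{n/2}$, then $\abs{W_{\pi}(g_{y,x})}\leq1$.
\end{lemma}
\begin{proof}
Here $a=a(\xi)\geq2$. Let $b$, $k$, $r$, $T$ be attached to $\xi$ as above, and put $Q=\abs b=p^{n/2}$ and $c=x/y$. We have $T\geq p$ and $T^3/Q=p^{\delta}\abs{\Omega}^{a-3k}\leq p^2$. So the first claim follows if we show $\abs{W_{\pi}(g_{y,x})}^2\leq4T$.

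Since $\Nr(1+h)-\Nr(1-h)=2\Tr(h)$, the integrand of Lemma~\ref{lm:sc_int} satisfies \eqref{eq:diff} on $D=\{\abs z=R\}$ with
\[
	P(z)=b+z+c\Nr(z).
\]
Therefore
\begin{equation}\label{eq:sc_start}
	\abs{W_{\pi}(g_{y,x})}^2\leq R^2\vol(S)\vol(S^+),
\end{equation}
and we may assume $S\neq\emptyset$. The three terms of $P$ have sizes $Q$, $R$ and $\abs x\leq Q$. As $T<Q$, we get $\max(R,\abs x)=Q$. We also note that
\begin{equation}\label{eq:lip}
	\abs{c\Nr(z)-c\Nr(z')}\leq\frac{\abs x}{R}\abs{z-z'}\quad\text{for }z,z'\in D.
\end{equation}
Together with $T\leq rQ$ this shows that $\abs{P}\leq rQ$ on $S^+$.

\textbf{Case I: $\abs x<Q$.} Then $R=Q$, and $P$ is an isometry on $D$ by \eqref{eq:lip}. So $S\subset z_0+B(T)\subset z_0U(r)$ for any $z_0\in S$. By \eqref{eq:sc_start}, $\abs{W_{\pi}(g_{y,x})}^2$ is at most the product of the $dz$-measures of $B(T)$ and $B(r)$, which is $1$.

\textbf{Case II: $\abs x=Q$ and $R\leq T$.} On $S^+$ we have $\abs{b+c\Nr(z)}\leq r\abs b$, so $\Nr(z)$ lies in one coset of $U(r)\cap F$. This group has index at least $\frac2{3r}$ in $\OO^{\times}$, and $\Nr(\mathfrak O^{\times})$ has index at most $2$. Hence $\vol(S^+)\leq3rp^{-\delta/2}=3/T$, and $\abs{W_{\pi}(g_{y,x})}^2\leq9\leq4T$.

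\textbf{Case III: $\abs x=Q$ and $T<R\leq Q$.} With a bar denoting Galois conjugation, we have
\[
	P(z)+cz\big(P(z)-\overline{P(z)}\big)=cz^2+\big(1+c(b-\bar b)\big)z+b=c(z-\alpha)(z-\beta)
\]
for some $\alpha,\beta\in\overline F$. Since $\abs{cz}=Q/R\geq1$, every $z\in S$ satisfies $\abs{z-\alpha}\abs{z-\beta}\leq RT$. Put $\sigma=\sqrt{T/R}$, so that $r\leq\sigma<1$ by \eqref{eq:scales}. Then $S$, and with it $S^+$, is covered by at most two cosets $C=z_0U(\sigma)\subset D$.

On each of them there is a direction $e$ in which $P$ expands distances by at least $Q/R$. Indeed, for $s\in F^{\times}$ and $z,z+se\in C$ we have
\[
	P(z+se)-P(z)=s\big(e+c\Tr(\bar ze)+cs\Nr(e)\big).
\]
Fix $\theta\in E^{\times}$ of trace zero, and recall that $\abs{s+t\theta}=\max(\abs s,\abs{t\theta})$ for $s,t\in F$. If $R=Q$, take $e=\theta$. The bracket then lies in $\theta+F$, so its size is at least $\abs e$. If $R<Q$, take $e=z_0$. Then $\abs s\leq\sigma$ and $\Tr(\bar ze)\in2\Nr(z_0)U(\sigma)$, so the middle term dominates and has size $Q$. Either way,
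\[
	\abs{P(z+se)-P(z)}\geq\abs{se}Q/R.
\]

Use the coordinates $z=z_0+e(s+t\theta)$ on $C$. Here $d^{\times}z=R^{-2}\abs{e^2\theta}ds\,dt$ and $\abs{t}\leq\sigma R/\abs{e\theta}$. For fixed $t$ the condition $\abs{P(z)}\leq\rho Q$ confines $s$ to a set of diameter at most $\rho R/\abs e$. Therefore
\[
	\vol\{z\in C\colon\abs{P(z)}\leq\rho Q\}\leq\sigma[\rho],
\]
where $[\rho]$ is the largest element of $(\abs e/R)p^{\Z}$ not exceeding $\rho$. We apply this with $\rho=T/Q$ for $S$ and with $\rho=r$ for $S^+$. Both $[T/Q][r]$ and $Q=\abs x$ are integral powers of $p$, and $[T/Q][r]\leq p^{\delta/2}/Q$. Hence $[T/Q][r]\leq1/Q$, and \eqref{eq:sc_start} gives
\[
	\abs{W_{\pi}(g_{y,x})}^2\leq4R^2\sigma^2/Q=4TR/Q\leq4T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sc}]
We have $n\geq2$, and for $n=2$ the bound in Lemma~\ref{lm:reduction} suffices. For $n\geq3$ apply Lemma~\ref{lm:sc}. If $n$ is odd, then $\abs x\leq M<p^{n/2}$, and the bound $1$ is attained at the identity.
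\end{proof}

\subsection{Irreducible principal series}

Let $a_1\geq a_2\geq1$ and keep the notation of Lemma~\ref{lm:ps_int}. The assumption $\abs x\leq M$ gives
\begin{equation}\label{eq:kappa}
	\kappa^2\leq Q_2/Q_1\leq1.
\end{equation}
In particular the domain $\abs u=\kappa\abs{u+\lambda}$ is stable under $1+p\OO$. On it we have $\abs{\lambda}\leq\abs{u+\lambda}$, that is $R\leq\abs u$, with equality if $\kappa<1$.

Let $b_i$ be attached to $\chi_i$ by Lemma~\ref{lm:char}, so that $\abs{b_i}=Q_i$. Put $k=\lceil a_2/3\rceil$, $r=p^{-k}$ and $T=p^k$. The integrand $\Phi$ of Lemma~\ref{lm:ps_int} satisfies
\begin{equation}\label{eq:Phi}
	\Phi(u+uh)=\Phi(u)\chi_2(1+h)\chi_1^{-1}(1+vh)\psi(uh),\quad\text{where }v=\frac u{u+\lambda}\text{ and }\abs v=\kappa.
\end{equation}
For $\abs h\leq r$ we have $\abs h^3\leq1/Q_2$ and, by \eqref{eq:kappa}, $\abs{vh}^3\leq1/Q_1$. So \eqref{eq:diff} holds with
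\begin{equation}\label{eq:P}
	P(u)=u+b_2-b_1v=\frac{u^2+(\lambda+b_2-b_1)u+b_2\lambda}{u+\lambda}=\frac{(u-\alpha)(u-\beta)}{u+\lambda},
\end{equation}
for some $\alpha,\beta\in\overline F^{\times}$. The numbers $T$, $\abs{b_2}$ and $\abs{b_1v}=\abs x$ are at most $M$. Hence the range $\abs u>M$ does not contribute, by Lemma~\ref{lm:diff}. We arrive at
\[
	\abs{W_{\pi}(g_{y,x})}=R^{1/2}\abs I,\qquad I=\int_D\Phi\,d^{\times}u,\qquad D=\{u\in F\colon\abs u=\kappa\abs{u+\lambda}\leq M\}.
\]
We may assume $D\neq\emptyset$, so that $R\leq M$.

\begin{lemma}\label{lm:ps}
If $a_1\geq a_2\geq1$, then $\abs{W_{\pi}(g_{y,x})}\leq2M^{1/2}Q_2^{-1/3}$. If $a_1=a_2=1$, then $\abs{W_{\pi}(g_{y,x})}\leq2$.
\end{lemma}
\begin{proof}
If $\kappa<1$ or $R=M$, then $\abs u=R$ and $\abs{u+\lambda}=\abs{\lambda}$ on all of $D$. In this situation it is enough to show $\abs I\leq2Q_2^{-1/3}$ for $a_2\geq2$, and $\abs I\leq2p^{-1/2}$ for $a_2=1$.

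\textbf{Case I: $\kappa<1$ or $R=M$, and $a_2\geq2$.} Put $j=k-1$, so that $a_2\geq3j+1$. Since $\alpha\beta=b_2\lambda$, every $u\in S$ satisfies
\[
	\abs{1-u/\alpha}\abs{1-u/\beta}=\abs{P(u)}/Q_2\leq p^{k-a_2}\leq p^{-2j}.
\]
If at each $u\in S$ one of the two factors is less than $p^{-j}$, then $S$ lies in two cosets of $U(r)$, and $\abs I\leq2r\leq2Q_2^{-1/3}$.

Otherwise $a_2=3j+1$, so $j\geq1$, and both factors equal $p^{-j}$ at some $u_0\in S$. At any $u\in S$ one factor is at most $p^{-j}$. Hence $S^+\subset u_0U(p^{-j})\subset D$ and
\[
	I=p^{-j}\int_{\OO}\Phi(u_0(1+p^jt))\,dt.
\]
For $p=3$ the trivial bound suffices, because $3^{1/3}<2$. For $p>3$, \eqref{eq:Phi} gives $\Phi(u_0(1+h))=\Phi(u_0)\psi(\phi(h))$ with
\[
	\phi(h)=u_0h+b_2\log(1+h)-b_1\log(1+v_0h),\qquad v_0=u_0/(u_0+\lambda).
\]
For $\abs h\leq p^{-j}$ the terms of degree at least $4$ have size at most $Q_2p^{-4j}\leq1$, by \eqref{eq:kappa}, and can be dropped. Moreover,
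\[
	\phi'(h)=\frac{P(u_0(1+h))}{1+h}=\frac{P(u_0)}{(1+h)(1+v_0h)}\Big(1+\frac{u_0h}{u_0-\alpha}\Big)\Big(1+\frac{u_0h}{u_0-\beta}\Big),
\]
with $\abs{P(u_0)}=p^{j+1}$ and $\abs{u_0-\alpha}=\abs{u_0-\beta}=p^{-j}\abs{u_0}$. So the derivative of $t\mapsto p\phi(p^jt)$ is a power series over $\OO$ whose reduction modulo $p$ is a polynomial of degree exactly $2$. Consequently $\psi(\phi(p^jt))=\psi(A(t)/p)$ for a cubic $A\in\OO[t]$ with unit leading coefficient. Now \eqref{eq:weil} gives $\abs I\leq2p^{-j-1/2}\leq2Q_2^{-1/3}$.

\textbf{Case II: $\kappa<1$ or $R=M$, and $a_2=1$.} If $\kappa=1$, then $a_1=1$ and $\abs{\lambda}=R=p$. So
\[
	\abs I=p^{-1}\Big\vert\sum_{t\in\mathbb F_p}\chi_2(t)\chi_1^{-1}(t+p\lambda)\psi(t/p)\Big\vert\leq2p^{-1/2}
\]
by \eqref{eq:weil}. If $\kappa<1$, then $D$ is the full circle $\abs u=R$, and on it $\abs{u/\lambda}^3\leq\kappa^2/p\leq1/Q_1$. Applying Lemma~\ref{lm:char} to $\chi_1(1+u/\lambda)$ and rescaling, we find
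\[
	\abs I=\Big\vert\int_{\OO^{\times}}\chi_2(t)\psi(c_1t+c_2t^2)\,dt\Big\vert\qquad\text{with }c_1,c_2\in F,\quad\abs{c_2}=Q_1\kappa^2\leq p.
\]
If $\abs{c_1}>p$, the integral over each residue class modulo $p$ vanishes. Otherwise \eqref{eq:weil} gives $\abs I\leq2p^{-1/2}$.

\textbf{Case III: $\kappa=1$ and $R<M$.} Here $a_1=a_2=a$, $Q_2=M=p^a$ and $R=\abs{\lambda}$. The bound to be proved is $2p^{a/6}$, and $2$ if $a=1$. If $R=p^{-i}\leq1$, then $D$ lies in $a+i+1$ circles, and trivially
\[
	R^{1/2}\abs I\leq p^{-i/2}(a+i+1)(1-p^{-1})\leq(a+1)(1-p^{-1}).
\]
This suffices for $a=1$. It also suffices in general, since $a+1\leq3\cdot3^{a/6}$ and $a+1\leq2\cdot5^{a/6}$.

If $R>1$, then $a\geq2$. Define $\sigma>0$ by $\sigma^2=T/\sqrt{MR}$. By \eqref{eq:scales} we have $T^2\leq M\leq T^3$, and so $r\leq\sigma<1$. For $u\in S$, \eqref{eq:P} yields
\[
	\frac{\abs{u-\alpha}}{\abs{u\alpha}^{1/2}}\cdot\frac{\abs{u-\beta}}{\abs{u\beta}^{1/2}}\leq\sigma^2.
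\]
If, say, the first factor is at most $\sigma$, then necessarily $\abs u=\abs{\alpha}$, and $\abs{1-u/\alpha}\leq\sigma$. Thus $S^+$ lies in two cosets of $U(\sigma)$, and $R\abs I^2\leq4R\vol(U(\sigma))^2$. The number $R\vol(U(\sigma))^2$ is an integral power of $p$ not exceeding $R\sigma^2<T$. It is therefore at most $p^{k-1}\leq p^{a/3}$.
\end{proof}

Under the additional hypothesis of Theorem~\ref{th:ps} the roots $\alpha$ and $\beta$ stay apart.

\begin{lemma}\label{lm:apart}
Suppose that $a_1=a_2=a\geq2$, $a(\omega_{\pi})<a$ and $p\equiv3\bmod4$. Then $\abs{W_{\pi}(g_{y,x})}\leq2$.
\end{lemma}
\begin{proof}
Here $Q_1=Q_2=M$. Since $\chi_1\chi_2$ is trivial on $1+p^{a-1}\OO$, we have $\abs{b_1+b_2}<M$, and hence $\abs{b_1-b_2}=M$. By \eqref{eq:P},
\[
	(\alpha-\beta)^2=\lambda^2+(b_1-b_2)^2-2\lambda(b_1+b_2).
\]
As $-1$ is not a square modulo $p$, the first two terms cannot cancel. It follows that $\abs{\alpha-\beta}=\max(\abs{\lambda},M)$.

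Let $u\in S$. If $\abs x<M$, then $\kappa<1$ and $\abs u=R$, so $\abs{P(u)}\leq T<M$ forces $R=M$. Thus in any case $\kappa\abs{\alpha-\beta}=\max(R,\abs x)=M$. One of $\abs{u-\alpha}$, $\abs{u-\beta}$ is at least $\abs{\alpha-\beta}$, so the other is at most
\[
	\frac{T\abs{u+\lambda}}{\abs{\alpha-\beta}}=\frac TM\abs u.
\]
Hence $S$ lies in two cosets of $U(T/M)$, which is contained in $U(r)$ by \eqref{eq:scales}. Lemma~\ref{lm:diff} gives $R\abs I^2\leq M\cdot(2T/M)\cdot2r=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ps}]
If $n=0$, the Iwasawa decomposition gives $\abs{W_{\pi}}\leq\max_{t\geq0}(t+1)p^{-t/2}\leq2$. The first bound follows from Lemma~\ref{lm:reduction} if $a_1>a_2=0$, and from Lemma~\ref{lm:ps} if $a_2\geq1$. Finally, $a(\omega_{\pi})<\frac n2$ forces $a_1=a_2\geq1$. So the second bound is contained in Lemma~\ref{lm:ps} if $a_1=1$, and in Lemma~\ref{lm:apart} otherwise.
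\end{proof}

\begin{thebibliography}{99}

\bibitem{As} E. Assing, \emph{On the size of $p$-adic Whittaker functions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5287--5340. Statements are quoted from arXiv:1710.00360.

\bibitem{AsT} E. Assing, \emph{Local analysis of Whittaker new vectors and global applications}, PhD thesis, University of Bristol, 2019.

\bibitem{CZ} T. Cochrane and Z. Zheng, \emph{Exponential sums with rational function entries}, Acta Arith. \textbf{95} (2000), 67--95.

\bibitem{Fi} M. Fischer, \emph{$L^4$-norms of automorphic forms in the depth aspect}, arXiv:2602.19646 (2026).

\bibitem{Go} R. Godement, \emph{Notes on Jacquet--Langlands' theory}, Institute for Advanced Study, Princeton, 1970.

\bibitem{Hu} Y. Hu, \emph{Triple product formula and the subconvexity bound of triple product $L$-function in level aspect}, Amer. J. Math. \textbf{139} (2017), 215--259.

\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Mathematics 114, Springer, 1970.

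\bibitem{Mi} D. Mili\'cevi\'c, \emph{Sub-Weyl subconvexity for Dirichlet $L$-functions to prime power moduli}, Compos. Math. \textbf{152} (2016), 825--875.

\bibitem{Ro} K. M. Rogers, \emph{A van der Corput lemma for the $p$-adic numbers}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3525--3534.

\bibitem{Sa} A. Saha, \emph{Large values of newforms on $GL(2)$ with highly ramified central character}, Int. Math. Res. Not. IMRN (2016), 4103--4131.

\bibitem{Sc} R. Schmidt, \emph{Some remarks on local newforms for $GL(2)$}, J. Ramanujan Math. Soc. \textbf{17} (2002), 115--147.

\bibitem{Te} N. Templier, \emph{Large values of modular forms}, Camb. J. Math. \textbf{2} (2014), 91--116.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Wr} J. Wright, \emph{The $H$ and $J$ functionals in the theory of complete exponential sums}, arXiv:2012.08211 (2020).

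\end{thebibliography}

\end{document}
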